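# A short proof of eigenfunction localization for the 2D periodic Schrödinger operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of W.-M. Wang's theorem on Schrödinger operators on the square 2-torus with a trigonometric polynomial potential of degree $k$. The theorem states that the multiplicities are bounded, and that the Fourier coefficients of the eigenfunctions decay exponentially away from a bounded number of frequencies. Our proof needs no genericity condition: it applies to every nonconstant potential. It also lowers the number of frequencies from $O(k^4)$ to $O(k^2)$.

**Contents**

1. Introduction and statement of the theorem
2. Peaks and singular set
3. Reduction to a scalar equation
4. Lattice points on arcs and regular peaks
5. Proof of the Theorem

## 1. Introduction and statement of the theorem

Let
$$H=-\Delta+V \tag{1.1}$$
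act on $L^2(\mathbb T^2)$, where $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$. The potential $V$ is a real trigonometric polynomial of degree $k$, so that $\hat V(a)=0$ for $|a|_\infty>k$. Eigenfunctions are normalized by $\sum_m|\hat\phi(m)|^2=1$. For an eigenvalue $E$ put
$$S_E=\{j\in\mathbb Z^2:\ \big||j|^2-E\big|\le \|V\|_\infty+1\}. \tag{1.2}$$

**Theorem.** *Let $V$ be nonconstant and let $\gamma>0$. There are constants $C$ and $E_0$, depending only on $V$ and $\gamma$, such that the following holds for every eigenvalue $E$ of $H$.*

*(i) The multiplicity of $E$ is at most $Ck^2$. If $E\ge E_0$, it is at most $3000k^2$.*

*(ii) There is a set $J_E\subset S_E$ of at most $3000k^2$ points such that every eigenfunction $\phi$ with eigenvalue $E$ satisfies*
$$|\hat\phi(m)|\le C\sum_{j\in J_E}e^{-\gamma|m-j|},\qquad m\in\mathbb Z^2. \tag{1.3}$$

The main theorem of Wang [W] is the case $\gamma=1$, with both counts replaced by $Ck^4$ for a constant $C$ uniform in $E$. It assumes two genericity conditions on $V$, which exclude constant potentials, so it is contained in the Theorem. For constant $V$ the statement is false, since the number of lattice points on a circle is unbounded.

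Summing (1.3) over $m$ gives

**Corollary.** *If $V$ is nonconstant, the eigenfunctions of $H$ are uniformly bounded in $L^p(\mathbb T^2)$ for $0<p\le\infty$.*

*Background and earlier work.*

Toth and Zelditch [TZ] asked which Laplacians and Schrödinger operators have uniformly bounded eigenfunctions. For $V=0$ on $\mathbb T^2$ the $L^4$ norms are bounded [Z], but the $L^\infty$ norms are not, because of the multiplicities. The issue is whether a fixed potential breaks up these multiplicities at all energies.

High energy expansions of non-resonant eigenvalues, and the reduction to a one-dimensional problem near a resonance, are due to Veliev (see [V]) and to Feldman, Knörrer and Trubowitz [FKT1, FKT2]. See [BLM] for a more recent treatment. The idea of using the angular dependence of the eigenvalue shift to separate the lattice points of a circle is Wang's, and we keep it. We know of no proof of the theorem other than the one in [W].

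*Method of the proof and removal of genericity.*

The proof in [W] partitions an annulus into boxes and forms a Schur complement in each. It compares these matrices with scalar functions, proves that their eigenvalues are spaced, and patches local resolvents together to obtain decay.

We work with the eigenfunction itself, and need no boxes, resolvents or local spectra. Every sequence in $\ell^2$ decays exponentially away from certain points, which we call its peaks. So the problem is only to count peaks. At a peak the eigenvalue equation can be iterated with no further estimates, and this gives one scalar equation for the position of the peak. We count its solutions by the mean value theorem.

Genericity is unnecessary for two reasons. First, the terms cubic in $\hat V$ cancel at leading order, and what remains is a sum of double poles with positive coefficients. Second, the count allows critical points of any order.

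The tools are classical, and we prove what we use. Lemma 2.1 is the simplest case of Ekeland's variational principle [E]. Local maxima of eigenfunctions also play a central role in [JL], in a quasi-periodic setting. The iteration in section 3 and the limit in Lemma 2.3 are elementary versions of the two constructions in [V, FKT1, FKT2]. Lemma 4.1 is due to Jarník [J] and is also used in [W]. Divided differences are a standard way to count lattice points on curves, cf. [BP].

Throughout, constants may depend on $V$, $\gamma$ and the fixed parameters of a statement. They never depend on $E$ or on the eigenfunction.

## 2. Peaks and singular set

Let $A=\operatorname{supp}\hat V\setminus\{0\}$. This set is nonempty, and $A=-A$.

*Definition.* A point $j\in\mathbb Z^2$ is a *peak* of the eigenfunction $\phi$ if
$$|\hat\phi(j+a)|\le e^{\gamma|a|}\,|\hat\phi(j)|\qquad\text{for all }a\in\mathbb Z^2. \tag{2.1}$$
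In particular $\hat\phi(j)\neq0$. We write $P_E$ for the set of all peaks of all eigenfunctions with eigenvalue $E$.

**Lemma 2.1.** *For every eigenfunction $\phi$ and every $m\in\mathbb Z^2$, there is a peak $j$ of $\phi$ with $|\hat\phi(m)|\le e^{-\gamma|m-j|}$.*

*Proof.* Choose $j$ to maximize $|\hat\phi(j)|e^{-\gamma|m-j|}$. Comparison with the point $j+a$ gives (2.1), by the triangle inequality. Comparison with the point $m$ gives the stated bound, since $|\hat\phi(j)|\le1$. ∎

Let $j$ be a peak of $\phi$, where $H\phi=E\phi$. Set
$$u(a)=\frac{\hat\phi(j+a)}{\hat\phi(j)},\qquad \lambda=E-\hat V(0)-|j|^2. \tag{2.2}$$
Then $u(0)=1$ and $|u(a)|\le e^{\gamma|a|}$. The eigenvalue equation at the frequency $j+a$ reads
$$2(j\cdot a)\,u(a)=(\lambda-|a|^2)\,u(a)-\sum_{b\in A}\hat V(b)\,u(a-b). \tag{2.3}$$
For $a=0$ this says
$$\lambda=\sum_{b\in A}\hat V(b)\,u(-b). \tag{2.4}$$
From (2.4) and then (2.3) we get
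$$\lambda=O(1),\qquad |j\cdot a|\,|u(a)|\le C_a\quad\text{for each }a\in\mathbb Z^2. \tag{2.5}$$

Fix an integer $R=R(E)$ nearest to $E-\hat V(0)$. Call $j\in P_E$ *regular* if $|j|^2=R$, and *singular* otherwise. The rest of this section deals with the singular peaks.

Let $\Pi$ be the set of primitive vectors $p\in\mathbb Z^2$ such that $sp\in A$ for some integer $s\geq 1$. Let $s_p$ be the largest such $s$. The points $sp$ with $p\in\Pi$ and $1\le s\le s_p$ are distinct nonzero points of $[-k,k]^2$, so
$$\#\Pi\le\sum_{p\in\Pi}s_p\le 8k^2. \tag{2.6}$$
Write $p^\perp=(-p_2,p_1)$.

**Lemma 2.2.** *There is a constant $K$ such that every singular peak lies in one of the sets*
$$P_E(p)=\{j\in P_E:\ |j\cdot p|\le K,\ j\cdot p^\perp\ge0\},\qquad p\in\Pi.$$
*For large $E$, each $P_E(p)$ lies in a single coset of $\mathbb Zp$ and has diameter at most $2K$.*

*Proof.* A singular peak has $|\lambda|\ge1/2$. By (2.4), some $a\in A$ has $|u(a)|\ge(2\|\hat V\|_{\ell^1})^{-1}$. By (2.5), $|j\cdot a|\le K$ for a constant $K$. Writing $a=sp$ with $p\in\Pi$, we find that $j\in P_E(p)\cup P_E(-p)$.

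For $j\in P_E(p)$ we have
$$(j\cdot p^\perp)^2=|p|^2|j|^2-(j\cdot p)^2=|p|^2E+O(1). \tag{2.7}$$
The gaps between consecutive squares tend to infinity. So for large $E$, (2.7) determines the nonnegative integer $j\cdot p^\perp$. Two points $j,j'\in P_E(p)$ then differ by a multiple of $p$, and $|j-j'|=|(j-j')\cdot p|/|p|\le2K$. ∎

For each nonempty $P_E(p)$, choose a point $j_p$ in it and put
$$T_E(p)=\{j_p+lp:\ 1\le l\le 2s_p\}.$$

**Lemma 2.3.** *There is a constant $L$ such that the following holds for large $E$. If an eigenfunction $\phi$ with eigenvalue $E$ has a peak $j\in P_E(p)$, then*

*(a) $\hat\phi$ does not vanish identically on $T_E(p)$;*

*(b) $\operatorname{dist}(j,S_E)\le L$.*

*Proof.* Suppose not. Then there are $p\in\Pi$, eigenvalues $E_n\to\infty$ and eigenfunctions $\phi_n$ with peaks $j_n\in P_{E_n}(p)$, such that either (a) fails for all $n$, or $\operatorname{dist}(j_n,S_{E_n})\to\infty$.

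Define $u_n$ by (2.2). By (2.5) and Lemma 2.2, we may pass to a subsequence along which:

- the integer $\kappa=j_n\cdot p$ and the set $T=T_{E_n}(p)-j_n\subset\mathbb Zp$ are constant;
- $|j_n|^2-E_n$ converges to a number $d$;
- $u_n$ converges pointwise to a sequence $u$.

If $a\notin\mathbb Zp$, then $|j_n\cdot a|\to\infty$ by (2.7), so $u(a)=0$ by (2.5). Put $v_l=u(lp)$ and $s=s_p$. In the limit the eigenvalue equation becomes
$$d_lv_l+\sum_{|q|\le s}\hat V(qp)\,v_{l-q}=0,\qquad l\in\mathbb Z, \tag{2.8}$$
where
$$d_l=\lim_{n\to\infty}\big(|j_n+lp|^2-E_n\big)=|p|^2l^2+2\kappa l+d .$$

Since $\hat V(\pm sp)\ne0$, a solution of (2.8) that vanishes at $2s$ consecutive indices vanishes everywhere. But $v_0=1$. So $u$ does not vanish identically on $T$, and (a) holds for large $n$.

Next, for large $|l|$, (2.8) gives $|v_l|\le Cl^{-2}\max_{|q|\le s}|v_{l-q}|$. Apply this $\lfloor |l|/(2s)\rfloor$ times. The indices stay between $|l|/2$ and $2|l|$ in absolute value. Since $|u(a)|\le e^{\gamma|a|}$, we obtain
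$$|v_l|\le (4C/l^2)^{\lfloor |l|/(2s)\rfloor}\,e^{2\gamma|p||l|}.$$
Hence $v\in\ell^2$. By (2.8) and Parseval's identity,
$$\|(d_lv_l)\|_{\ell^2}\le\|\hat V*u\|_{\ell^2}\le\|V\|_\infty\|v\|_{\ell^2}.$$
So $|d_l|\le\|V\|_\infty$ for some $l$. For this $l$ we have $j_n+lp\in S_{E_n}$ when $n$ is large. Both alternatives are therefore impossible. ∎

## 3. Reduction to a scalar equation

For $\xi\in\mathbb R^2$ and $a\in\mathbb Z^2\setminus\{0\}$, put
$$x_a=x_a(\xi)=\frac1{2\,\xi\cdot a}.$$
We regard a polynomial in the $x_a$ as a rational function of $\xi$.

**Proposition 3.1.** *Let $N\ge2$. There is a real polynomial $F_N$ in the $x_a$, $0<|a|_\infty\le Nk$, which depends only on $V$ and $N$, has the form*
$$F_N=\sum_{a\in A}|a|^2|\hat V(a)|^2x_a^2+(\text{monomials of degree}\ge3), \tag{3.1}$$
*and has the following property. If $j\in P_E$, $0<\delta\le1$, and $|j\cdot a|\ge1/\delta$ for all $0<|a|_\infty\le Nk$, then*
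$$\lambda=F_N(j)+O(\delta^N). \tag{3.2}$$

*Proof.* We iterate (2.3) and (2.4). For $0\le n\le N$ and $|a|_\infty\le(N+1-n)k$, define polynomials $U_n(a)$ and $\Lambda_n$ as follows. Put
$$U_n(0)=1,\qquad \Lambda_n=\sum_{b\in A}\hat V(b)\,U_n(-b).$$
For $a\ne0$, put $U_0(a)=0$ and
$$U_{n+1}(a)=x_a\Big[(\Lambda_n-|a|^2)\,U_n(a)-\sum_{b\in A}\hat V(b)\,U_n(a-b)\Big]. \tag{3.3}$$

At $\xi=j$ we have
$$u(a)=U_n(a)+O(\delta^n),\qquad \lambda=\Lambda_n+O(\delta^n).$$
For $n=0$ this holds because $|u(a)|\le e^{\gamma|a|}$. The inductive step follows on comparing (3.3) with (2.3) and using (2.4), since all the quantities are bounded and $|x_a|\le\delta$.

It remains to find the terms of low degree in $\Lambda_N$. Neither $\Lambda_n$ nor $U_n(a)$, for $a\neq0$, has a constant term. So for $n\ge1$ the linear part of $U_n(a)$ is $-\hat V(a)x_a$. Insert this in (3.3). Up to terms of degree at least 3,
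$$U_N(a)=-\hat V(a)x_a+|a|^2\hat V(a)x_a^2+\sum_{\substack{b,c\in A\\ b+c=a}}\hat V(b)\hat V(c)\,x_ax_c .$$
Since $x_{-a}=-x_a$, it follows to the same order that
$$\Lambda_N=\sum_{a\in A}|\hat V(a)|^2x_a+\sum_{a\in A}|a|^2|\hat V(a)|^2x_a^2-\sum_{\substack{a,b,c\in A\\ a+b+c=0}}\hat V(a)\hat V(b)\hat V(c)\,x_ax_c .$$

The first sum vanishes on pairing $a$ with $-a$. The last sum vanishes on averaging over the cyclic permutations of $(a,b,c)$, because
$$x_ax_b+x_bx_c+x_cx_a=2x_ax_bx_c\ \xi\cdot(a+b+c)=0 .$$
Delete these two sums from $\Lambda_N$ and take the real parts of the remaining coefficients. Since $\lambda$ and the $x_a$ are real, the resulting polynomial $F_N$ satisfies (3.1) and (3.2). ∎

## 4. Lattice points on arcs and regular peaks

Let $E$ be large, $r=\sqrt R$ and $\omega(\theta)=(\cos\theta,\sin\theta)$. The regular peaks have the form $r\omega(\theta)$, and they all share the *same* value $\lambda=E-\hat V(0)-R$.

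At $\xi=r\omega(\theta)$ the leading term of (3.1) equals $r^{-2}g(\theta)$, where
$$g(\theta)=\sum_{a\in A}\frac{|a|^2|\hat V(a)|^2}{4\,(\omega(\theta)\cdot a)^2}. \tag{4.1}$$
The coefficients are positive. So $g$ has a double pole wherever $\omega(\theta)$ is orthogonal to an element of $A$, and it is analytic elsewhere. In particular $g$ is nonconstant.

For any angle $\theta_0$, the function $t^3g'(\theta_0+t)$ is therefore analytic near $t=0$ and not identically zero. Let $\mu(\theta_0)\geq 0$ be its order of vanishing at $t=0$.

**Lemma 4.1** (Jarník). *An open arc of length $2r^{1/3}$ on a circle of radius $r$ contains at most two lattice points.*

*Proof.* Three such points would span a triangle of area at least $1/2$. The product of its sides equals $4r$ times its area, so it is at least $2r$. But two of the sides have sum less than $2r^{1/3}$, and the third is less than $2r^{1/3}$. So the product is less than $r^{2/3}\cdot2r^{1/3}=2r$. ∎

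**Lemma 4.2.** *Fix $\theta_0$ and let $\mu=\mu(\theta_0)$. There is $\eta>0$ such that, for large $E$, at most $12\mu+4$ regular peaks have the form $r\omega(\theta_0+t)$ with $|t|<\eta$.*

*Proof.* Let $N=9\mu+10$. Choose $\eta\in(0,1)$ so small that, on $[-\eta,\eta]$:

- the functions $t/(\omega(\theta_0+t)\cdot a)$, for $0<|a|_\infty\le Nk$, are analytic;
- the derivative of order $3\mu$ of $t^{2\mu+3}g'(\theta_0+t)$ does not vanish.

The first condition can be met because $\omega(\theta)\cdot a$ has only simple zeros. The second can be met by the definition of $\mu$.

By Lemma 4.1, at most two regular peaks have $|t|<r^{-2/3}$. Let $I$ be either of the two intervals on which $r^{-2/3}\le|t|<\eta$. It suffices to show that at most $6\mu+1$ regular peaks have $t\in I$.

At $\xi=r\omega(\theta_0+t)$, each variable $x_a$ of $F_N$ equals $(rt)^{-1}$ times an analytic function of $t$. Hence
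$$F(t):=F_N\big(r\omega(\theta_0+t)\big)=r^{-2}g(\theta_0+t)+\sum_{n\ge3}c_n(t)\,(rt)^{-n}.$$
The sum is finite, and the $c_n$ are analytic on $[-\eta,\eta]$ and independent of $r$. Moreover, Proposition 3.1 applies on $I$ with $\delta=O(r^{-1/3})$. So every regular peak with $t\in I$ satisfies
$$F(t)=\lambda+O(r^{-N/3}). \tag{4.2}$$

Consider
$$h(t):=r^2t^{2\mu+3}F'(t)=t^{2\mu+3}g'(\theta_0+t)+\sum_{n\ge1}r^{-n}t^{2\mu-n}e_n(t),$$
where $e_n=tc_{n+2}'-(n+2)c_{n+2}$. Differentiate the $n$-th term of the sum $3\mu$ times. If $n\le2\mu$, the term is analytic at $0$ and the result is $O(1/r)$. If $n>2\mu$, the result on $I$ is
$$O\big(r^{-n}|t|^{-\mu-n}\big)=O\big(r^{(2\mu-n)/3}\big)=O(r^{-1/3}).$$
By the choice of $\eta$, there is thus a constant $c>0$ such that, for large $r$,
$$|h^{(3\mu)}|\ge c\quad\text{on }I. \tag{4.3}$$

Suppose now that $I$ contains $6\mu+2$ regular peaks, at
$$t_0<t_0'<t_1<t_1'<\dots<t_{3\mu}<t_{3\mu}'.$$
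They are distinct lattice points, so these numbers are at least $1/r$ apart. By (4.2) and the mean value theorem, there are $\tau_l\in(t_l,t_l')$ with $F'(\tau_l)=O(r^{1-N/3})$. Thus
$$h(\tau_l)=O(r^{3-N/3})=O(r^{-3\mu-1/3}).$$
The $\tau_l$ are also at least $1/r$ apart. The mean value theorem for divided differences gives a point $\tau\in I$ with
$$\frac{h^{(3\mu)}(\tau)}{(3\mu)!}=\sum_{l=0}^{3\mu}\frac{h(\tau_l)}{\prod_{q\ne l}(\tau_l-\tau_q)}=O(r^{-1/3}).$$
For large $r$ this contradicts (4.3). ∎

*Remark.* Finitely many of these arcs cover the circle, so the number of regular peaks is already bounded uniformly in $E$. The next proposition only makes the bound explicit in $k$.

**Proposition 4.3.** *For large $E$ there are at most $2848k^2$ regular peaks.*

*Proof.* Suppose the bound fails along a sequence $E\to\infty$. Passing to a subsequence, we may assume that $R\lambda\to z\in[-\infty,\infty]$. Let $\Theta\subset\mathbb R/2\pi\mathbb Z$ consist of:

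- the angles with $\omega(\theta)\cdot a=0$ for some $a\in\mathbb Z^2$, $0<|a|_\infty\le3k$;
- the solutions of $g(\theta)=z$, if $z$ is finite.

There are at most $(6k+1)^2-1\le48k^2$ angles of the first kind.

Let $Q(\theta)=\prod\omega(\theta)\cdot p$, with one factor for each pair $\pm p\in\Pi$. By (2.6) there are at most $4k^2$ factors. So $Q^2(g-z)$, for finite $z$, and $Q^3g'$ are nonzero trigonometric polynomials of degrees at most $8k^2$ and $12k^2$. They have at most $16k^2$ and $24k^2$ zeros respectively, counted with multiplicity.

At a pole of $g$ we have $\mu=0$. At any other angle, $\mu$ is 3 plus the order of vanishing of $Q^3g'$. Therefore
$$\#\Theta\le64k^2,\qquad \sum_{\theta\in\Theta}\mu(\theta)\le3\cdot64k^2+24k^2=216k^2 .$$
Take the open arcs given by Lemma 4.2 around the points of $\Theta$. For large $E$ they contain in total at most $12\cdot216k^2+4\cdot64k^2=2848k^2$ regular peaks.

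So for every large $E$ in the sequence, some regular peak $r\omega(\theta_E)$ has its angle in the complement $X$ of these arcs. The set $X$ is compact and disjoint from $\Theta$. On $X$ the function $g$ is continuous, and $x_a=O(1/r)$ for $0<|a|_\infty\le3k$. Proposition 3.1 with $N=3$ gives
$$R\lambda=g(\theta_E)+O(1/r).$$
Hence $z$ is finite, and any limit point $\theta\in X$ of the $\theta_E$ satisfies $g(\theta)=z$. This puts $\theta$ in $\Theta$, a contradiction. ∎

## 5. Proof of the Theorem

Choose $E_0$ so that Lemmas 2.2 and 2.3 and Proposition 4.3 apply for $E\ge E_0$. Assume first that $E\ge E_0$.

*Multiplicity.* Let $B$ be the union of the set of regular peaks and the sets $T_E(p)$. By Proposition 4.3 and (2.6),
$$\#B\le2848k^2+16k^2\le3000k^2 .$$
Every eigenfunction $\phi$ with eigenvalue $E$ has a peak, by Lemma 2.1. If the peak is regular, $\hat\phi$ is nonzero at that point of $B$. If it is singular, $\hat\phi$ is nonzero somewhere on $B$ by Lemmas 2.2 and 2.3(a). So the linear map $\phi\mapsto\hat\phi|_B$ is injective on the eigenspace, and the multiplicity is at most $3000k^2$.

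*Localization.* A regular peak $j$ lies in $S_E$, because
$$\big||j|^2-E\big|\le|\hat V(0)|+\tfrac12\le\|V\|_\infty+1 .$$
For each nonempty $P_E(p)$, use Lemma 2.3(b) to choose a point of $S_E$ within distance $L$ of $j_p$. Let $J_E$ consist of these points and the regular peaks. Then $J_E\subset S_E$ and $\#J_E\le2848k^2+8k^2\le3000k^2$.

By Lemma 2.2, every point of $P_E$ lies within distance $L+2K$ of $J_E$. Lemma 2.1 now gives
$$|\hat\phi(m)|\le e^{-\gamma\operatorname{dist}(m,P_E)}\le e^{\gamma(L+2K)}\sum_{j\in J_E}e^{-\gamma|m-j|},$$
which is (1.3).

*Low energies.* There are finitely many eigenvalues $E<E_0$, each of finite multiplicity. So (i) holds for them once $C$ is large enough. For each of them, $P_E$ is bounded by (2.5). Also $S_E\ne\emptyset$, because an eigenfunction satisfies
$$\big\|(|m|^2-E)\,\hat\phi(m)\big\|_{\ell^2}=\|\hat V*\hat\phi\|_{\ell^2}\le\|V\|_\infty .$$
Let $J_E$ consist of any one point of $S_E$. Then (1.3) follows from Lemma 2.1 after enlarging $C$. ∎
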